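\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Thresholds for CMV Matrices with Reflections]{Sharp Thresholds for Bound States of Quantum Walks\\ and CMV Matrices with Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cedzich and Fillman showed that an extended CMV matrix whose coefficients are bounded by $r<1$ has no eigenvalues if the coefficients have infinitely many approximate reflection symmetries with a large enough exponent $B$. We determine what such symmetries imply for every $B$. They rule out eigenvalues if and only if $B\ge\log\frac{1+r}{1-r}$, and they rule out pure point spectrum if and only if $B>\log\frac1{1-r^2}$. Both constants are optimal even for limit-periodic coefficients, and below each of them we find the best possible decay rate of eigenvectors. Above the first threshold we obtain an optimal modulus of continuity for the spectral measures.
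\end{abstract}

\maketitle

\textbf{Keywords.} CMV matrices, quantum walks, reflections, continuous spectrum, Anderson localization, limit-periodicity

\section{Introduction}

Reflection symmetry is one of the basic obstructions to Anderson localization in one dimension. If the medium is nearly symmetric about a distant point, a state localized near the origin resonates with its mirror image. When tunneling between the two outweighs the defect of symmetry, they share their mass, and infinitely many such resonances leave no bound state. For CMV matrices this was made rigorous by Cedzich and Fillman \cite{CF}. They measure the quality of the symmetries by an exponent $B$ and exclude eigenvalues when $B$ exceeds a constant that depends on the size of the Verblunsky coefficients.

This leads to three questions: what the best constant is, what remains true below it, and how continuous the spectral measures are above it. The present paper answers them. We find the exact constant and show that the criterion holds at the constant itself. We then show that there is a second, smaller threshold, at which complete localization becomes possible. Between the two, bound states may exist, but continuous spectrum is always present. Finally, above the first threshold, each further well-separated reflection halves the upper bound for the spectral measure of a short arc, and this rate is attained.

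The Wronskian argument behind such criteria is due to Jitomirskaya--Simon \cite{JS}; Hof--Knill--Simon \cite{HKS} gave the version for palindromes. For quasi-periodic Schr\"odinger operators, Jitomirskaya--Liu \cite{JL} put it in terms of the Lyapunov exponent, proved it sharp for the almost-Mathieu operator, and described the resulting hierarchy of reflected bumps in the eigenfunctions. Jitomirskaya--Liu--Mi \cite{JLM} state that criterion for arbitrary bounded potentials, as a strict inequality between the symmetry exponent and the uniform growth rate of the transfer matrices. The interplay of reflections with repetitions is treated in \cite{Liu,JL2}, and quantitative continuity of spectral measures is derived from repetitions in \cite{JZ}. On the unitary side, \cite[Theorem~2.5]{CF} is the Lyapunov exponent criterion for almost-periodic coefficients. We know of no earlier counterpart of the second threshold or of the halving estimate.

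Since extended CMV matrices are equivalent to split-step quantum walks \cite{CFLOZ}, the results apply to such walks, including the unitary almost-Mathieu operator of \cite{CFO}. In particular, they give a rate of decay for the averaged return probability.

Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} the proofs. One probabilistic lemma is proved in the appendix.

\section{Results}\label{sec:results}

\subsection{General Results}

For $\alpha\in\D^\Z$, let $\rho_n=(1-|\alpha_n|^2)^{1/2}$. The extended CMV matrix is the unitary operator $\E=\E_\alpha=\cL\cM$ on $\ell^2(\Z)$, where
\[
\cL=\bigoplus_{n\text{ even}}\Theta(\alpha_n),\qquad
\cM=\bigoplus_{n\text{ odd}}\Theta(\alpha_n),\qquad
\Theta(\alpha_n)=\begin{bmatrix}\overline{\alpha_n}&\rho_n\\ \rho_n&-\alpha_n\end{bmatrix},
\]
and $\Theta(\alpha_n)$ acts on the sites $\{n,n+1\}$. We write $\mu_n$ for the spectral measure of $\delta_n$. For $c\ge0$, let $\ell^2_c$ be the space of sequences with $\|u\|_c^2=\sum_n e^{2c|n|}|u_n|^2<\infty$. A generalized CMV matrix with complex $\rho_n$ is conjugate to $\E_\alpha$ by a diagonal unitary \cite[Theorem~2.1]{CFLOZ}, so all our results hold for those as well.

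\begin{definition}[\cite{CF}]
Let $B>0$ and $\zeta\in\frac12\Z$. The sequence $\alpha$ is \emph{$(B,\zeta)$-reflective} if
\begin{equation}\label{eq:refl}
|\alpha_{2\zeta-n}-\overline{\alpha_n}|<e^{-B|\zeta|}
\end{equation}
whenever $|n-\zeta|\le e^{B|\zeta|}$. We then call $\zeta$ a \emph{center}. If there are infinitely many centers, $\alpha$ is \emph{$B$-reflective}.
\end{definition}

For $0<r<1$, let $\mathcal R(r,B)$ be the set of $B$-reflective sequences with $\|\alpha\|_\infty\le r$. By \cite[Theorem~2.2]{CF}, no $\alpha\in\mathcal R(r,B)$ produces an eigenvalue if $B$ is large enough. Put
\[
B_0=\log\frac{1+r}{1-r},\qquad B_1=\log\frac1{1-r^2}.
\]

\begin{theorem}\label{t:main}
Let $0<r<1$, $B>0$, and $c\ge0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $\alpha\in\mathcal R(r,B)$ such that $\E_\alpha$ has an eigenvector in $\ell^2_c$ if and only if
\[B+2c<B_0.\]
\item There is $\alpha\in\mathcal R(r,B)$ such that $\ell^2(\Z)$ has an orthonormal basis of eigenvectors of $\E_\alpha$ lying in $\ell^2_c$ if and only if
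\[B+2c\le B_1.\]
\end{enumerate}
In {\rm(a)}, and in {\rm(b)} when the inequality is strict, $\alpha$ can be chosen limit-periodic and such that, for infinitely many $\zeta$, \eqref{eq:refl} holds for all $n\in\Z$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label={\rm(\alph*)}]
\item The case $c=0$ gives three regimes. For $B\ge B_0$, the spectrum is always purely continuous. For $B_1<B<B_0$, eigenvalues can occur, but there is always continuous spectrum. For $B\le B_1$, the spectrum can be pure point. For small $r$ the thresholds have different orders: $B_0\sim2r$ and $B_1\sim r^2$.
\item The value $B_0$ is not stated in \cite{CF}, but it is the one suggested by inserting the maximal growth rate of the transfer matrices into \cite[Theorem~2.5]{CF}. The additions in (a) are the endpoint, the dependence on $c$, and the converse.
\item We do not know whether an almost-periodic example exists in (b) when $B+2c=B_1$.
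\end{enumerate}
\end{remark}

The remaining results use the Szeg\H{o} transfer matrices
\[
S_z(m,n)=S(\alpha_{n-1},z)\cdots S(\alpha_m,z)\quad(n\ge m),\qquad
S(\alpha_n,z)=\frac1{\rho_n}\begin{bmatrix}z&-\overline{\alpha_n}\\-\alpha_nz&1\end{bmatrix},
\]
with $S_z(n,m)=S_z(m,n)^{-1}$. If $|z|=1$ and $\|\alpha\|_\infty\le r$, then
\begin{equation}\label{eq:apriori}
\|S_z(m,n)\|\le e^{B_0|n-m|/2}.
\end{equation}
The next theorem strengthens the absence of eigenvalues to a modulus of continuity.

\begin{theorem}\label{t:half}
Let $\|\alpha\|_\infty<1$, $\Sigma\subseteq\partial\D$, and $0<2L_*<B$. Suppose that $\|S_z(m,n)\|\le C_0e^{L_*|n-m|}$ for all $z\in\Sigma$ and $m,n\in\Z$. There is $\Lambda=\Lambda(B,L_*)$ with the following property. If $\alpha$ is $(B,\zeta_k)$-reflective for all $k\ge1$, where $|\zeta_1|\ge1$ and $|\zeta_{k+1}|\ge\Lambda|\zeta_k|$, then for each $n$ there is $C$ such that
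\begin{equation}\label{eq:half}
\mu_n(I)\le C2^{-k}
\end{equation}
for every $k$ and every arc $I$ of length at most $e^{-B|\zeta_k|}$ that meets $\Sigma$.

The bound is optimal. For all $r\in(0,1)$, $B>0$, and $\Lambda>1$, there is $\alpha\in\mathcal R(r,B)$ with such centers, and there are arcs $I_k$ of length $e^{-B|\zeta_k|}$, for which $\inf_k2^k\mu_0(I_k)>0$.
\end{theorem}

By \eqref{eq:apriori}, the theorem applies with $\Sigma=\partial\D$ to every $\alpha\in\mathcal R(r,B)$ with $B>B_0$.

The ``only if'' parts of Theorem~\ref{t:main} come from two more precise statements. The first does not need $\|\alpha\|_\infty<1$. For $|\zeta|\ge1$, put
\[
d_n(\zeta)=\big\|\Theta(\alpha_n)-\Theta(\overline{\alpha_{2\zeta-n}})\big\|,\qquad
\Delta(\zeta)=\inf_{\ell\ge|\zeta|}\Big(\frac1\ell+\max_{|n-\zeta|\le\ell}d_n(\zeta)\Big),
\]
and let $\Gamma(\zeta,z)^2$ be the sum of $\|S_z(0,n)\|^2$ over all $n$ between $0$ and $2\zeta+1$, inclusive.

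\begin{theorem}\label{t:point}
Let $\alpha\in\D^\Z$, $z\in\partial\D$, and $c\ge0$. If
\[
\liminf_{|\zeta|\to\infty}e^{-2c|\zeta|}\Delta(\zeta)\Gamma(\zeta,z)<\infty,
\]
then $\E_\alpha u=zu$ has no nonzero solution in $\ell^2_c$.
\end{theorem}

\begin{theorem}\label{t:size}
Let $\alpha\in\mathcal R(r,B)$, $c\ge0$, and $B+2c>B_1$. Let $F$ be the closure of the set of eigenvalues of $\E_\alpha$ that have an eigenvector in $\ell^2_c$. Then $F\ne\sigma(\E_\alpha)$, and the normalized Lebesgue measure of $F$ is at most $B_1/(B+2c)$.
\end{theorem}

\subsection{Examples and Applications}

Theorem~\ref{t:half} has the following dynamical consequence.

\begin{coro}\label{c:return}
If the hypotheses of Theorem~\ref{t:half} hold with $\Sigma\supseteq\sigma(\E)$, then for each $n$ there is $C$ such that
\begin{equation}\label{eq:return}
\frac1T\sum_{t=0}^{T-1}|\langle\delta_n,\E^t\delta_n\rangle|^2\le C2^{-k}\qquad\text{whenever }T\ge e^{B|\zeta_k|}.
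\end{equation}
\end{coro}

The unitary almost-Mathieu operator has $\alpha_{2n-1}=\lambda_2\cos2\pi(n\Phi+\theta)$ and $\alpha_{2n}=\lambda_1'$, where $\lambda_j'=(1-\lambda_j^2)^{1/2}$. Put
\[
\lambda_0=\frac{\lambda_2(1+\lambda_1')}{\lambda_1(1+\lambda_2')},\qquad
\delta(\Phi,\theta)=\limsup_{|n|\to\infty}\frac{-\log\operatorname{dist}(2\theta+n\Phi,\Z)}{|n|}.
\]

\begin{coro}\label{c:uamo}
Let $0<\lambda_1<\lambda_2<1$, let $\Phi$ be irrational, and let $\log\lambda_0<B<\delta(\Phi,\theta)$. Infinitely many integers $\zeta$ satisfy $2\pi\operatorname{dist}(2\theta+(\zeta+1)\Phi,\Z)<e^{-B|\zeta|}$. Along every sufficiently lacunary sequence of them, \eqref{eq:return} holds, and \eqref{eq:half} holds for all arcs of length at most $e^{-B|\zeta_k|}$.
\end{coro}

Absence of eigenvalues is stated in \cite[Corollary~2.7]{CF} for $\frac12\delta>\log\lambda_0$. The factor two that we gain comes only from the normalization of the Lyapunov exponent; what is new is the quantitative conclusion.

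The limit-periodic examples in Theorem~\ref{t:main} show that the accuracy in \eqref{eq:refl} cannot be relaxed even if the window is infinite. Likewise, the window cannot be shortened even if the symmetry is exact.

\begin{prop}\label{p:two}
If $B<B_0$, there is $\alpha\in\{-r,r\}^\Z$ such that $1$ is an eigenvalue of $\E_\alpha$ and, for infinitely many $\zeta$, one has $\alpha_{2\zeta-n}=\alpha_n$ whenever $|n-\zeta|\le e^{B|\zeta|}$.
\end{prop}

\section{Proofs of Results}\label{sec:proofs}

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the scale under consideration, and $f\asymp g$ if also $g\lesssim f$. Throughout,
\[\kappa=B/2+c.\]

\subsection{A Scalar Form of the Eigenvalue Equation}

We use the Gesztesy--Zinchenko splitting of the eigenvalue equation \cite{GZ}, restricted to an invariant real plane. This treats all centers at once and needs no gauge transformation.

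Fix $z=w^2\in\partial\D$. Regard $\C$ as a real plane with area form $[a,b]=\operatorname{Im}(\bar ab)$ and involution $Ja=i\bar a$. A \emph{solution} at $w$ is a sequence $x\in\C^\Z$ with
\begin{equation}\label{eq:rec}
\rho_nx_{n+1}=wx_n-\overline{\alpha_nx_n}.
\end{equation}
Let $T(m,n)$ be the real-linear map $x_m\mapsto x_n$. On the vectors $(x_n,w\overline{x_n})^\top$, one step of \eqref{eq:rec} is multiplication by $w^{-1}S(\alpha_n,z)$. Hence $\det T(m,n)=1$ and $\|T(m,n)\|=\|S_z(m,n)\|$. If $x$ is a solution for $\alpha$ and $s$ is real, then $e^{-is}x$ is a solution for $e^{2is}\alpha$.

For an arbitrary sequence $x$, put
\[
X_n=\begin{bmatrix}x_n\\ \overline{x_{n+1}}\end{bmatrix},\qquad e_n(x)=wX_n-\Theta(\alpha_n)\overline{X_n}.
\]
The first component of $e_n(x)$ vanishes exactly when \eqref{eq:rec} holds, and then so does the second. For two sequences $x,y$ we have
\[
2i\big([x_n,y_n]-[x_{n+1},y_{n+1}]\big)=\langle wX_n,wY_n\rangle-\langle\Theta(\alpha_n)\overline{X_n},\Theta(\alpha_n)\overline{Y_n}\rangle,
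\]
because $\Theta(\alpha_n)$ is unitary. Therefore
\begin{equation}\label{eq:wr}
\big|[x_n,y_n]-[x_{n+1},y_{n+1}]\big|\le|e_n(x)|\,|Y_n|+|X_n|\,|e_n(y)|.
\end{equation}

Given $\zeta$, let $K=2\zeta+1$ and $\tilde x_n=Jx_{K-n}$. If $e_{2\zeta-n}(x)=(a,b)^\top$, then direct substitution gives
\[
w\tilde X_n-\Theta(\overline{\alpha_{2\zeta-n}})\overline{\tilde X_n}=(ib,-ia)^\top .
\]
So if $x$ is a solution, $\tilde x$ is a solution for the coefficients $\overline{\alpha_{2\zeta-n}}$. In general,
\begin{equation}\label{eq:tilde}
|\tilde X_n|=|X_{2\zeta-n}|,\qquad |e_n(\tilde x)|\le d_n(\zeta)|X_{2\zeta-n}|+|e_{2\zeta-n}(x)|.
\end{equation}

To connect this with $\E$, define $\cC u=w\overline{\cM u}$. As $\cL$ and $\cM$ are symmetric and unitary, $\cC$ is an antiunitary involution with $\cC\E\cC=\E^*$. Thus it commutes with the spectral projections of $\E$. It also preserves $\ell^2_c$. Every $u$ equals $u'+iu''$, where $u'=(u+\cC u)/2$ and $u''=(u-\cC u)/(2i)$ are fixed by $\cC$ and have norm at most $\|u\|$.

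Set $x_n=u_n$ for even $n$ and $x_n=\overline{u_n}$ for odd $n$. Then $e_n(x)$ is the restriction to $\{n,n+1\}$ of $w\bar u-\cM u$ for odd $n$, and of $wu-\cL\bar u$ for even $n$. Consequently
\begin{equation}\label{eq:corr}
\|e(x)\|_{\ell^2}=\|(\E-z)u\|\qquad\text{if }\cC u=u.
\end{equation}
Moreover, $z$ has an eigenvector in $\ell^2_c$ if and only if \eqref{eq:rec} has a nonzero solution in $\ell^2_c$. Since $[x_n,y_n]$ is constant for two solutions, eigenvalues are simple.

\subsection{The Reflection Inequality}

The first step of the next proof is the Wronskian estimate of \cite{JS,CF}. We then compare the sites $j$ and $K-j$ directly, without passing through the center.

\begin{lemma}\label{l:refl}
Let $\ell\ge1$, $x\in\ell^2$, and $\eta=\|e(x)\|_{\ell^2}$. With $n$ ranging over $|n-\zeta|\le\ell$, put
\[
\Delta=\frac1\ell+\max_nd_n(\zeta),\qquad V^2=\sum_n|X_n|^2,\qquad \Pi=\sum_n|X_n||X_{2\zeta-n}|\le V^2.
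\]
Let $|j-\zeta|\le\ell$ and $j'=K-j$, and let $\Gamma_j^2$ be the sum of $\|T(j,n)\|^2$ over $n$ between $j$ and $j'$, inclusive. Then
\[
|x_j|^2\le|x_{j'}|^2+6\Gamma_j\big(\Delta\Pi+\Delta V|x_{j'}|+\eta V\big).
\]
\end{lemma}

\begin{proof}
The window contains at least $\ell$ integers, and $|[x_n,\tilde x_n]|\le|X_n||X_{2\zeta-n}|$. So $|[x_n,\tilde x_n]|\le\Pi/\ell$ for some $n$ in the window. Summing \eqref{eq:wr} from that site to $j'$, and using \eqref{eq:tilde} and Cauchy--Schwarz, gives
\[
|[x_{j'},\tilde x_{j'}]|\le\Delta\Pi+2\eta V.
\]
Let $y$ be a solution with $|y_j|=1$ and $[x_j,y_j]=|x_j|$. Summing \eqref{eq:wr} from $j$ to $j'$ gives
\[
[x_{j'},y_{j'}]\ge|x_j|-2\eta\Gamma_j,\qquad
|[\tilde x_{j'},y_{j'}]|\le|x_{j'}|+2\Gamma_j(\Delta V+\eta).
\]
Apply the identity $[a,b]v=[v,b]a+[a,v]b$ with $a=x_{j'}$, $b=y_{j'}$, and $v=\tilde x_{j'}$. Since $|v|=|x_j|$ and $|b|\le\Gamma_j$, we obtain
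\[
(|x_j|-2\eta\Gamma_j)|x_j|\le\big(|x_{j'}|+2\Gamma_j(\Delta V+\eta)\big)|x_{j'}|+(\Delta\Pi+2\eta V)\Gamma_j .
\]
As $|x_j|,|x_{j'}|\le V$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:point}]
Let $x\in\ell^2_c$ be a solution and put $f_n=e^{c|n|}|X_n|$. The convolution of two $\ell^2$ sequences vanishes at infinity. Hence, uniformly in $\ell$,
\[
\Pi\le e^{-2c|\zeta|}(f*f)(2\zeta)=o(e^{-2c|\zeta|}),\qquad V|x_K|=o(e^{-2c|\zeta|}).
\]
Use Lemma~\ref{l:refl} with $j=0$ and $\eta=0$, and take the infimum over $\ell$. This gives
\[
|x_0|^2\le|x_K|^2+o(1)\,e^{-2c|\zeta|}\Delta(\zeta)\Gamma(\zeta,z).
\]
The right side tends to zero along a subsequence, so $x_0=0$ and $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(a)}, ``only if'']
Since $\Theta$ is Lipschitz on $\{|a|\le r\}$, we have $\Delta(\zeta)\lesssim e^{-B|\zeta|}$ at all large centers. By \eqref{eq:apriori}, $\Gamma(\zeta,z)\lesssim e^{B_0|\zeta|}$. If $B+2c\ge B_0$, Theorem~\ref{t:point} therefore applies to every $z$.
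\end{proof}

\begin{proof}[Proof of \eqref{eq:half}]
Put $a=(B-2L_*)/2$ and $\varepsilon=\min\{1/2,a/(2L_*)\}$. Choose $\Lambda\ge3/\varepsilon$ with $\log\Lambda\ge(2B/a)\log2$. Write $R_i=|\zeta_i|$.

Fix $k$, $I$, and $z\in I\cap\Sigma$. The number $\mu_n(I)$ is the supremum of $|u_n|^2$ over the unit ball of the spectral subspace of $I$. By the decomposition $u=u'+iu''$ and \eqref{eq:corr}, it suffices to prove $|x_n|^2\lesssim2^{-k}$ whenever $\|x\|\le1$ and $\|e(x)\|\le e^{-BR_k}$.

Let $Q(R)=\sum_{|j|\le R}|x_j|^2$ and $Q_i=Q(\varepsilon R_i)$. Fix a large $i_0$, independent of $k$, with $\varepsilon R_{i_0}\ge|n|$. We may assume $k\ge i_0$. For $i_0\le i\le k$, apply Lemma~\ref{l:refl} with $\zeta=\zeta_i$ and $\ell=e^{BR_i}$, and sum over $|j|\le\varepsilon R_i$. The sites $j'$ satisfy $\varepsilon R_i<|j'|\le3R_i\le\varepsilon R_{i+1}$, and
\[
\sum_j\Gamma_j\lesssim e^{2L_*(1+\varepsilon)R_i}\le e^{(B-a)R_i},\qquad
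\Delta\lesssim e^{-BR_i},\qquad V^2\le2Q(2e^{BR_i})\le2Q_{i+s_i},
\]
where $s_i=1+\lceil BR_i/\log\Lambda\rceil$. We obtain
\[
2Q_i\le Q_{i+1}+Ce^{-aR_i}Q_{i+s_i}+Ce^{-aR_k}.
\]
By the choice of $\Lambda$, we have $2^{s_i}\le4e^{aR_i/2}$. Also, $2^ke^{-aR_k}$ is bounded. Thus the numbers $Z_i=\sup_{l\ge i}2^{k-l}Q_l$ satisfy $Z_{k+1}\le1$ and
\[
Z_i\le(1+Ce^{-aR_i/2})Z_{i+1}+C2^{-i}\qquad(i_0\le i\le k).
\]
Since $\sum_ie^{-aR_i/2}<\infty$, $Z_{i_0}$ is bounded independently of $k$. Hence $|x_n|^2\le Q_{i_0}\lesssim2^{-k}$.
\end{proof}

\subsection{The Second Threshold}

The next argument is a version of the Thouless formula for a single sequence. For this use of potential theory, compare \cite{Sim}.

\begin{proof}[Proof of Theorem~\ref{t:size}]
Replacing $\alpha_n$ by $\overline{\alpha_{-n}}$ changes neither $F$ nor the spectrum, by \eqref{eq:corr} and the computation preceding \eqref{eq:tilde}. So we may assume that infinitely many centers are positive. Let $K=2\zeta+1$ run through these.

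The orthonormal polynomials of the first and second kind are given by
\[
S_z(0,n)(1,1)^\top=(\varphi_n,\varphi_n^*)^\top,\qquad S_z(0,n)(1,-1)^\top=(\psi_n,-\psi_n^*)^\top .
\]
We use the following facts from \cite[Chapters~1--4]{OPUC}. In $\D$ one has $|\varphi_n|\le|\varphi_n^*|$, and $\psi_n^*/\varphi_n^*$ has positive real part and equals $1$ at $0$. The $K+1$ zeros of $p_K=\varphi_K^*-z\varphi_K$ are the eigenvalues of the unitary block on $\{0,\dots,K\}$ that splits off from $\E$ when $\alpha_{-1}$ and $\alpha_K$ are replaced by $-1$ and $1$.

That replacement has rank at most four. If $z_0\notin\sigma(\E)$, at most four zeros therefore lie at distance less than $\operatorname{dist}(z_0,\sigma(\E))$ from $z_0$. Indeed, otherwise the span of the corresponding eigenvectors would contain a unit vector $v$ with $\|(\E-z_0)v\|<\operatorname{dist}(z_0,\sigma(\E))$. Along a subsequence, the normalized zero counting measures thus converge weakly to a probability measure $\nu$ on $\sigma(\E)$, and
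\[
\frac1K\log\varphi_K^*(0)=-\frac1K\sum_{n=0}^{K-1}\log\rho_n\longrightarrow b\le B_1/2.
\]
For $z\in\C$, define
\[
h(z)=b+\int\log|z-\xi|\,d\nu(\xi),\qquad h_K(z)=\frac1K\max_{0\le n\le K}\log\|S_z(0,n)\|.
\]
The functions $h_K$ are nonnegative, subharmonic, and locally uniformly bounded. We claim that
\begin{equation}\label{eq:hK}
\limsup_Kh_K(z)\le h(z)\qquad\text{for all }z\in\C.
\end{equation}

Let $|z|<1$. Then $K^{-1}\log|p_K(z)|\to h(z)$ and $|p_K|\ge(1-|z|)|\varphi_K^*|$. The recursion gives
\[
|\varphi_{n+1}^*|^2-|\varphi_{n+1}|^2=|\varphi_n^*|^2-|z\varphi_n|^2 .
\]
So $|\varphi_n^*|^2-|\varphi_n|^2$ is nondecreasing in $n$, and $(1-|z|^2)|\varphi_n^*|^2\le|\varphi_K^*|^2$ for $n\le K$. The same holds for $\psi_n$, and $|\psi_K^*|\le\frac{1+|z|}{1-|z|}|\varphi_K^*|$. This proves \eqref{eq:hK} in $\D$. For $|z|>1$, use
\[
\|S_z(0,n)\|=|z|^n\|S_{1/\bar z}(0,n)\|,\qquad h(z)=\log|z|+h(1/\bar z).
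\]
For $|z|=1$, the submean inequality and Fatou's lemma bound $\limsup h_K(z)$ by the average of $h$ over any disk centered at $z$. Since $h$ is upper semicontinuous, \eqref{eq:hK} follows.

In particular, $h\ge0$. If $z\in\partial\D$ and $h(z)<\kappa$, then $\Gamma(\zeta,z)=o(e^{\kappa K})$ along the subsequence, and Theorem~\ref{t:point} applies. So $F$ lies in the closed set $\{h\ge\kappa\}$. On the other hand,
\begin{equation}\label{eq:energy}
\int_0^{2\pi}h(e^{i\theta})\frac{d\theta}{2\pi}=b,\qquad
\int h\,d\nu=b-\sum_{n\ge1}\frac{|\hat\nu(n)|^2}{n}\le b.
\end{equation}
Thus both the normalized Lebesgue measure and the $\nu$-measure of $F$ are at most $b/\kappa\le B_1/(B+2c)<1$. As $\nu(\sigma(\E))=1$, the theorem follows.
\end{proof}

An eigenbasis in $\ell^2_c$ would give $F=\sigma(\E)$, so this also proves the ``only if'' part of Theorem~\ref{t:main}(b).

\begin{remark}
Suppose that $B=B_1$ and the spectrum is pure point. The argument with $c=0$ gives $h\ge B_1/2$ on $\sigma(\E)$. By \eqref{eq:energy}, $\nu$ is then Lebesgue measure and $h=B_1/2$ on $\partial\D$. So no eigenvector lies in $\ell^2_c$ for any $c>0$. Together with Theorem~\ref{t:main}(b), this shows that Anderson localization occurs in $\mathcal R(r,B)$ exactly when $B<B_1$.
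\end{remark}

\subsection{Operations That Preserve Bound States}

In this subsection and the next, all coefficients have modulus $r$. For $N\in\Z$, the reflection of $\alpha$ about $N-\frac12$ is
\[\alpha^{*N}_n=\overline{\alpha_{2N-1-n}}.\]
For a $p$-periodic sequence $\gamma$, the Lyapunov exponent $L_\gamma(z)$ is $1/p$ times the logarithm of the spectral radius of $S_z(0,p)$. It is continuous on $\partial\D$, and it is unchanged by reflections and by constant phases.

Call $\alpha$ \emph{eventually periodic} if it agrees near $+\infty$ and near $-\infty$ with periodic sequences, its \emph{tails}. Denote their exponents by $L_\pm$. The essential spectrum of $\E_\alpha$ is then $\{L_+=0\}\cup\{L_-=0\}$, by Floquet theory \cite[Chapter~11]{OPUC} and invariance under finite-rank perturbations.

Let $\alpha$ be eventually periodic, and let $x$ be a normalized $\ell^2$ solution at $w_0$ with $L_\pm(w_0^2)>c$. Fix $N\in\Z$ and a common period $p$ of the tails, and put $N_m^\pm=N\pm mp$. For $w=w_0e^{i\tau}$ near $w_0$, the period maps of the tails are hyperbolic. Hence there are solutions $\psi^\pm,\chi^\pm$, real-analytic in $\tau$, that are Floquet solutions near $\pm\infty$ and satisfy there
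\[
|\psi^\pm_n|\asymp e^{-L_\pm|n|},\qquad|\chi_n^\pm|\asymp e^{L_\pm|n|}.
\]
We normalize them so that $\psi^\pm=x$ at $\tau=0$. Let $g^\pm$ be a unit vector parallel to $\chi^\pm_{N_m^\pm}$ at $\tau=0$, for all large $m$.

\begin{lemma}\label{l:glue}
Let $\tau_m\to0$ be positive. Let $\alpha^m$ arise from $\alpha$ by changing the coefficients with $n\ge N_m^+$, those with $n<N_m^-$, or both. For each side that is changed, write $M=N_m^\pm$ and $L=L_\pm(w^2)$. Suppose that for $|\tau|\le\tau_m$ there is a solution $y$ for $\alpha^m$ on the half-line from $M$ to $\pm\infty$, continuous in $\tau$, such that, uniformly in $\tau$,
\begin{equation}\label{eq:glue}
|y_M|=1,\qquad|[y_M,g^\pm]|\gtrsim1,\qquad\|y\|_c=o(e^{L|M|}),\qquad e^{-2L|M|}=o(\tau_m).
\end{equation}
Then for large $m$ there are solutions $x^m$ for $\alpha^m$, at points $w_m=w_0e^{i\tau}$ with $|\tau|\le\tau_m$, such that $\|x^m-x\|_c\to0$.
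\end{lemma}

\begin{proof}
Suppose the right side is changed, and continue $y$ to $[0,\infty)$. On $[0,M]$ we have $y=a\psi^++b\chi^+$, where $|a|\asymp e^{LM}$ and $|b|\lesssim e^{-LM}$ by the first two conditions. By the other two, $\phi^+=y/a$ satisfies
\[
\phi_0^+=\psi_0^++o(\tau_m),\qquad \phi^+\to x\ \text{ in }\ell^2_c([0,\infty)),
\]
uniformly for $|\tau|\le\tau_m$. Define $\phi^-$ in the same way. On a side that is not changed, take $\phi^\pm=\psi^\pm$.

Differentiating \eqref{eq:rec} in $\tau$ shows that every smooth family of solutions $v$ satisfies
\[
[v_{n+1},\dot v_{n+1}]-[v_n,\dot v_n]=\rho_n^{-1}\operatorname{Re}(wv_n\overline{v_{n+1}})=\tfrac12(|v_n|^2+|v_{n+1}|^2).
\]
Sum this for $\psi^-$ over $n<0$ and for $\psi^+$ over $n\ge0$. It follows that $[\psi_0^-,\psi_0^+]$ has derivative $-\|x\|^2=-1$ at $\tau=0$. Hence $[\phi_0^-,\phi_0^+]=-\tau+o(\tau_m)$, and this continuous function has a zero in $[-\tau_m,\tau_m]$. At that zero, $\phi_0^+$ is a real multiple of $\phi_0^-$. The factor tends to $1$, since both tend to $x_0\ne0$. Joining the two pieces gives $x^m$.
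\end{proof}

A \emph{state} of an eventually periodic $\alpha$ is a pair $(w,x)$, where $x$ is a normalized $\ell^2$ solution at $w$ and $L_\pm(w^2)>\kappa$. It \emph{persists} along $(\alpha^m)$ if, for large $m$, $\alpha^m$ has a state $(w_m,x^m)$ with $w_m\to w$ and $\|x^m-x\|_c\to0$.

\begin{lemma}\label{l:ops}
Let finitely many states of $\alpha$ be given. They persist as $m\to\infty$ under each of the following operations, provided in {\rm(b)} and {\rm(c)} that the fixed real number $s$ avoids a certain discrete set.
\begin{enumerate}[label={\rm(\alph*)}]
\item {\rm(Reflection.)} Suppose the right tail $\beta$ of $\alpha$ satisfies $\beta^{*N}=\beta$. With $M=N_m^+$ and $t=e^{-BM}/M$, let $\alpha^m$ equal $\alpha$ for $n<M$, $\alpha^{*M}$ for $M\le n<2M$, and $e^{-2it}\alpha^{*M}$ for $n\ge2M$.
\item {\rm(Change of tails.)} Suppose $\gamma$ is $p$-periodic and $L_\gamma>\kappa$ at the given eigenvalues. Let $\alpha^m$ equal $e^{2is}\gamma$ for $n\ge N_m^+$, $(e^{2is}\gamma)^{*N}$ for $n<N_m^-$, and $\alpha$ in between.
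\item {\rm(Periodization.)} Suppose the left tail of $\alpha$ is the image of the right tail under $*N$. Let $\beta^m$ be the $2mp$-periodic sequence that is invariant under $*N$ and equals $e^{2is}\alpha$ on $[N,N_m^+)$. Let $\alpha^m$ equal $\alpha$ on $[N_m^-,N_m^+)$ and $\beta^m$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one state. We check \eqref{eq:glue} and that the new tails have exponents greater than $\kappa$. In (a) and (b), the latter is immediate from continuity.

(a) Take $\tau_m=t/M$. The last condition in \eqref{eq:glue} holds because $2L>B$. Let $\hat\alpha$ equal $e^{2it}\alpha$ for $n<0$ and $\alpha$ for $n\ge0$, so that $\alpha^m=\hat\alpha^{*M}$ on $[M,\infty)$. Let $\xi$ be the solution for $\hat\alpha$ that equals $e^{-it}\psi^-$ for $n\le0$. For $n\ge0$, write $\xi=a\psi^++b\chi^+$. Then $|a|\lesssim1$ and $|b|\asymp t$, because
\[
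[\psi_0^+,e^{-it}\psi_0^-]=-|x_0|^2\sin t+O(\tau_m).
\]
Since $te^{2LM}\to\infty$, we have $|\xi_M|\asymp te^{LM}$, and the direction of $\xi_M$ tends to that of $g^+$.

Put $y_n=J\xi_{2M-n}/|\xi_M|$ for $n\ge M$. This is a solution for $\alpha^m$, and the direction of $y_M$ tends to that of $Jg^+$. As $\beta^{*M}=\beta$, reflection exchanges the growing and decaying Floquet solutions of $\beta$. Hence $[Jg^+,g^+]\ne0$. Finally,
\[
\|y\|_c\lesssim\frac{e^{2cM}+te^{(L+c)M}}{te^{LM}}=Me^{(B+2c-L)M}+e^{cM}=o(e^{LM}),
\]
because $2L>B+2c$.

(b) Take $\tau_m=1/m$, and let $y$ be the decaying Floquet solution of the new tail. Then $\|y\|_c\lesssim e^{c|M|}$. At $\tau=0$, its direction at the cut is $e^{-is}v$ on the right and $e^{is}Jv$ on the left, where $v$ depends on neither $m$ nor $s$. These directions differ from those of $g^+$ and $g^-$, respectively, unless $s$ lies in a discrete set.

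(c) Take $\tau_m=1/m$. The two sides are mirror images, so we consider the right one. Let $\lambda$ be the expanding multiplier of the right tail of $\alpha$ over one period, so $|\lambda|=e^{pL}$. Let $H$ be the transfer map of $\beta^m$ from $N$ to $N_m^+$. Uniformly for $|\tau|\le\tau_m$, $\lambda^{-m}H$ tends to a rank-one map with kernel spanned by $e^{-is}x_N$ and range spanned by $e^{-is}g^+$. Since $\det H=1$, $\lambda^{-m}H^{-1}$ tends to the adjugate of this map, for which kernel and range are exchanged.

The transfer map of $\beta^m$ over the cell $[N_m^-,N_m^+)$ is $HJH^{-1}J$. For $s$ outside a discrete set,
\[
[e^{is}Jx_N,e^{-is}x_N]\ne0,\qquad[e^{is}Jg^+,e^{-is}g^+]\ne0,\qquad[e^{is}Jg^+,g^+]\ne0.
\]
By the first condition, $\lambda^{-2m}HJH^{-1}J$ tends to a rank-one map, with kernel spanned by $e^{is}Jg^+$ and range spanned by $e^{-is}g^+$. By the second, this map has nonzero trace. So the cell map is hyperbolic with spectral radius $\asymp e^{2mpL}$, which gives $L_{\beta^m}=L+O(1/m)>\kappa$. Its contracting direction tends to that of $e^{is}Jg^+$, which is transversal to $g^+$ by the third condition.

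Let $y$ be the decaying Floquet solution of $\beta^m$ with $|y_M|=1$. Within a cell, $\|T(n,n')\|\lesssim e^{L|n-n'|}$ uniformly in $m$. Estimating backwards from the right end of the $l$th cell gives $|y_{M+j}|\le C^le^{-Lj}$ in that cell, for $l\ge1$. Hence $\|y\|_c\lesssim e^{cM}$.
\end{proof}

\subsection{Construction of the Examples}

To obtain a complete set of eigenvectors, we need tails whose exponent exceeds $\kappa$ on most of the circle. In the limit-periodic case they must also be close to the previous tails. For this we follow an idea of Avila \cite{Av} and keep an averaged exponent large. Put
\[
A(t)=\sup_{\theta_0}\frac1t\int_0^t-\log|\cos(\theta-\theta_0)|\,d\theta<\infty.
\]
Call a periodic sequence \emph{$t$-rich at $N$} if there is a block length $q$ such that, for every $z\in\partial\D$, the mean over $j\in\Z$ of $\log\|S_z(N+jq,N+(j+1)q)\|$ exceeds $\kappa q+A(t)$. The following lemma is proved in the appendix.

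\begin{lemma}\label{l:tails}
Let $\mu$ be a finite Borel measure on $\partial\D$, let $\eta,t'>0$, and let $N\in\Z$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $2\kappa\le B_1$, there is a periodic $\gamma$ with $|\gamma_n|\equiv r$ and $\mu\{L_\gamma\le\kappa\}<\eta$.
\item If $2\kappa<B_1$, then $\gamma$ can in addition be chosen $t'$-rich at $N$.
\item If moreover $\beta$ is $t$-rich at some site and $|\beta_n|\equiv r$, then $\gamma$ can be chosen as in {\rm(b)} with $\|\gamma-\beta\|_\infty\le3t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}, ``if'' parts]
We treat three cases together. Case~A is part (a), where $2\kappa<B_0$. Cases~B and~C are part (b), with $2\kappa<B_1$ and $2\kappa=B_1$, respectively.

At stage $k$ we have an integer $N_k$, a periodic sequence $\beta^{(k)}$ invariant under $*N_k$, an eventually periodic $\alpha^{(k)}$ with right tail $\beta^{(k)}$, and a finite list of states of $\alpha^{(k)}$ with distinct eigenvalues. Put $t_k=e^{-BN_k}/N_k$. For $k\ge1$ we will have
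\begin{equation}\label{eq:ind}
\|\alpha^{(k)}-\beta^{(k)}\|_\infty\le4t_k,
\end{equation}
and in Case~B, $\beta^{(k)}$ will be $t_k$-rich at $N_k$.

Start with $N_0=100$ and $\beta^{(0)}\equiv r$, and let $\alpha^{(0)}_n$ be $r$ for $n\ge0$ and $-r$ for $n<0$. At $w=1$, the sequence $e^{-B_0|n|/2}$ is a solution and $L_\pm=B_0/2$. In Case~A, the list consists of this state, normalized. In the other cases it starts empty.

We pass from $k$ to $k+1$ in three steps. In each step we take $m$ so large that
\begin{itemize}
\item no coefficient with $|n|\le N_k+e^{BN_k}$ is changed;
\item the sum over the list of $|w_m-w|+\|x^m-x\|_c$ is less than $2^{-k}$;
\item the listed eigenvalues remain distinct.
\end{itemize}

\emph{Step 1.} Apply Lemma~\ref{l:ops}(a) with $N=N_k$ and $M\ge2N_k$. Call the result $\alpha'$. From now on, let $N=N_{k+1}=M$. Then $t_{k+1}\le t_k/2$, $\beta^{(k)}$ is invariant under $*N$, and
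\[\|\alpha'-(\alpha')^{*N}\|_\infty\le2t_{k+1}.\]

\emph{Step 2.} In Case~A, let $\gamma=\beta^{(k)}$. Then $L_\gamma>\kappa$ at the listed eigenvalue, provided $m$ was large in Step~1.

In Cases~B and~C, let $\mu$ be the sum of the spectral measures $\mu_n$ of $\E_{\alpha'}$ for $|n|\le k$, plus a unit mass at each listed eigenvalue. By Lemma~\ref{l:tails}, there is $\gamma$ such that the closed set $E=\{L_\gamma\le\kappa\}$ has $\mu(E)<2^{-k}$. In particular, $E$ contains no listed eigenvalue. In Case~B we also arrange that $\gamma$ is $t_{k+1}$-rich at $N$ and, if $k\ge1$, that $\|\gamma-\beta^{(k)}\|_\infty\le3t_k$.

In all cases, apply Lemma~\ref{l:ops}(b) with $|s|\le t_k$, and call the result $\alpha''$. It still satisfies $\|\alpha''-(\alpha'')^{*N}\|_\infty\le2t_{k+1}$.

In Cases~B and~C we now enlarge the list. As $m\to\infty$, $\E_{\alpha''}$ tends strongly to $\E_{\alpha'}$, so the spectral measures converge weakly. Since $E$ is closed, for large $m$ the measures of $\E_{\alpha''}$ also satisfy $\mu_n(E)<2^{-k}$ for $|n|\le k$. The spectrum of $\E_{\alpha''}$ outside $E$ is discrete, and each eigenvalue there belongs to a state. Adding finitely many of these to the list, we obtain
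\begin{equation}\label{eq:complete}
\sum_{(w,x)\text{ listed}}|x_n|^2>1-2^{-k}\qquad(|n|\le k).
\end{equation}

\emph{Step 3.} Apply Lemma~\ref{l:ops}(c) to $\alpha''$ with $|s|\le t_{k+1}$. Take $p$ divisible by the period of $\beta^{(k)}$ and, in Case~B, by the block length of $\gamma$. This defines $\alpha^{(k+1)}$ and $\beta^{(k+1)}$. They differ by at most $2|s|+2t_{k+1}$, which gives \eqref{eq:ind} for $k+1$.

In Case~B, all but a bounded number of the blocks in a cell of $\beta^{(k+1)}$ are blocks of $\gamma$, up to a constant phase and a reflection. Neither operation changes the norm of the transfer matrix. So the mean of the logarithmic norms tends to that of $\gamma$ as $m\to\infty$, uniformly in $z$. Thus $\beta^{(k+1)}$ is $t_{k+1}$-rich at $N$ for large $m$. This completes the induction.

\emph{The limit sequence.} The sequences $\alpha^{(k)}$ converge pointwise to some $\alpha$, which agrees with $\alpha^{(k)}$ for $|n|\le N_k+e^{BN_k}$. Since $8t_k<e^{-BN_k}$, \eqref{eq:ind} shows that $\alpha$ is $(B,N_k-\frac12)$-reflective for every $k\ge1$.

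In Cases~A and~B, let $k\ge1$. By \eqref{eq:ind} and the symmetry of $\beta^{(k)}$, both $\alpha'$ and $\alpha''$ are within $5t_k$ of $\beta^{(k)}$. The sequences $\beta^{(k)}$ and $\beta^{(k+1)}$ are both invariant under $*N_{k+1}$ and under translation by the new period. Comparing them on half a cell gives $\|\beta^{(k+1)}-\beta^{(k)}\|_\infty\le6t_k$. Hence $\|\alpha-\beta^{(k)}\|_\infty\le12t_k$. So $\alpha$ is limit-periodic, and
\[\|\alpha-\alpha^{*N_k}\|_\infty\le24t_k<e^{-BN_k}.\]

\emph{The eigenvectors.} Each state that enters the list converges in $\partial\D\times\ell^2_c$, and its limit solves \eqref{eq:rec} for $\alpha$. This settles Case~A. The eigenvectors of the listed states are orthonormal at each stage, so their limits $u^1,u^2,\dots$ are orthonormal eigenvectors of $\E_\alpha$ in $\ell^2_c$. The states in \eqref{eq:complete} later move by at most $4\cdot2^{-k}$ in total. Therefore $\sum_l|u^l_n|^2\ge1-9\cdot2^{-k}$ for all $k\ge|n|$. It follows that every $\delta_n$ lies in the closed span of the $u^l$, which settles Cases~B and~C.
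\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{t:half}]
Let $\alpha$ be eventually periodic, and let $x$ be a normalized $\ell^2$ solution at $w_0$ with $L_\pm(w_0^2)>0$. The vectors $e^{\pm i\pi/4}$ are eigenvectors of $J$. Choose one of them, $v$, that is not parallel to $g^+$, and write $Jv=\epsilon v$.

Run the proof of Lemma~\ref{l:glue} on $(-\infty,M]$, with $M=N_m^+$, $c=0$, $\tau_m=1/m$, and $y_M=v$. It gives solutions $x^m$ on $(-\infty,M]$, at points $w_m\to w_0$, which tend to $x$ in $\ell^2$ and have $x^m_M$ parallel to $v$. Extend them by $x_n^m=\epsilon Jx^m_{2M-n}$. The result is an $\ell^2$ solution for the sequence that equals $\alpha$ for $n<M$ and is invariant under $*M$. The tails of this sequence again have positive exponents at $w_m^2$, and
\[|x_0^m|^2/\|x^m\|^2\to|x_0|^2/2.\]

Start from $\alpha^{(0)}$ above and iterate, with cut points $M_1<M_2<\cdots$ and $\zeta_k=M_k-\frac12$. If the $M_k$ are large enough, the measure $\mu_0$ of the $k$th sequence has an atom of mass at least $a2^{-k}$, with $a>0$ fixed. Let $I_k$ be an open arc of length $e^{-B\zeta_k}$ containing this atom. All later sequences agree with the $k$th one for $n<M_{k+1}$. By weak continuity of $\mu_0$ in the coefficients, we can take $M_{k+1}$ so large that every such sequence has $\mu_0(I_k)\ge a2^{-k-1}$. We also require $\zeta_{k+1}\ge\Lambda\zeta_k+e^{B\zeta_k}$. The pointwise limit has all the stated properties.
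\end{proof}

\subsection{Proofs of the Applications}

\begin{proof}[Proof of Corollary~\ref{c:return}]
By comparison with the Fej\'er kernel of order $2T$, the left side of \eqref{eq:return} is at most a constant times
\[
\iint\frac{d\mu_n(z)\,d\mu_n(z')}{1+T^2|z-z'|^2}\lesssim\sup_{|I|\le1/T}\mu_n(I).
\]
Arcs that miss $\Sigma$ have measure zero, and \eqref{eq:half} applies to the others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:uamo}]
There are infinitely many such $\zeta$ because $B<\delta(\Phi,\theta)$. Each of them is a center, since the cosine is even and $1$-Lipschitz. By \cite[Corollary~2.10]{CFO}, the Lyapunov exponent on the spectrum is $\log\lambda_0$ per cell of the walk. A cell consists of two Verblunsky coefficients, so the Szeg\H{o} cocycle has exponent $\frac12\log\lambda_0$ there.

Fix $L_*$ with $\log\lambda_0<2L_*<B$. For a continuous cocycle over a uniquely ergodic system, the exponent bounds the growth rate uniformly in the phase \cite{Fur}. So for each $z$ in the spectrum there is $q$ with $\sup_m\|S_z(m,m+q)\|<e^{L_*q}$, and this inequality persists near $z$. By compactness, the hypothesis of Theorem~\ref{t:half} holds with $\Sigma=\sigma(\E)$.
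\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
Let $q=e^{-B_0/2}$. For $w=1$, real $x$, and $\alpha_n=\pm r$, equation \eqref{eq:rec} reads $x_{n+1}=q^{\pm1}x_n$. So it suffices to construct a positive $\ell^2$ sequence with these ratios. Symmetry of $\alpha$ about $N-\frac12$ amounts to $x_{N+j}x_{N-j}=x_N^2$.

Suppose $x$ has been defined on a finite interval $[a,b]\ni0$, and let $N$ be large. Extend $x$ to $[-N,N]$ so that it decreases geometrically away from $[a,b]$. Add $\lceil e^{BN}\rceil$ sites on the left with alternating ratios. Then use $x_{N+j}=x_N^2/x_{N-j}$ to extend to the right.

Before the last extension, all values are $\gtrsim q^N$, and those at $N$ and to the left of $-N$ are $\asymp q^N$. The constants depend only on the given piece. So all new values outside $[-N,N]$, including the two new end values, are $O(q^N)$. The squared norm grows by at most
\[
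\frac{x_a^2+x_b^2}{1-q^2}+O\big(e^{(B-B_0)N}\big).
\]
Repeating this with rapidly increasing $N$ makes the increments summable.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l:tails}}

We construct a random sequence $\omega$ and then repeat a long sample of it periodically. Note that multiplying a block with transfer map $T$ by $e^{2i\theta}$ turns $T$ into $v\mapsto e^{-i\theta}T(e^{i\theta}v)$.

\emph{The random sequence in {\rm(a)} and {\rm(b)}.} Use the blocks
\[(\omega_{2j},\omega_{2j+1})=e^{2i\theta_j}(r,re^{i\phi_j}),\]
where all angles are independent, the $\theta_j$ are uniform, and the $\phi_j$ have a common density to be chosen. The block $(r,re^{i\phi})$ has transfer map $Tv=av+b\bar v$, with $|a|>|b|$ and $a=(z+r^2e^{-i\phi})/(1-r^2)$. Averaging over rotations as in \cite{AB}, Jensen's formula gives, for $|v|=1$,
\[
\int_0^{2\pi}\log|T(e^{i\theta}v)|\frac{d\theta}{2\pi}=\log|a|
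=B_1+\operatorname{Re}\sum_{l\ge1}\frac{(-1)^{l+1}r^{2l}}{l}e^{il\phi}z^l.
\]
None of the coefficients in this series vanishes. Let $f$ be a real trigonometric polynomial with mean zero. For small $\varepsilon>0$, we can therefore perturb the uniform density of $\phi$ by a trigonometric polynomial so that $\mathbb E\log|a|=B_1+\varepsilon f(z)$.

In (b), take $f=0$ and $G=\partial\D$. In (a), take $f(z)=1-F_d(ze^{-i\vartheta})$ and $G=\{f>0\}$, where $F_d$ is the Fej\'er kernel of order $d$, normalized to have mean one. The Lebesgue measure of $\{F_d\ge1\}$ tends to zero as $d\to\infty$. By averaging over $\vartheta$, we can thus choose $d$ and $\vartheta$ with $\mu(\partial\D\setminus G)<\eta/2$.

\emph{The random sequence in {\rm(c)}.} Multiply the blocks for which $\beta$ is $t$-rich by $e^{2i\theta_j}$, with the $\theta_j$ independent and uniform on $[0,t]$. Then $\|\omega-\beta\|_\infty\le2t$. Put $G=\partial\D$. For any $T$ and any unit vector $v$, there is $\theta_0$ with $|T(e^{i\theta}v)|\ge\|T\||\cos(\theta-\theta_0)|$. Hence
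\[\mathbb E\log|T(e^{i\theta_j}v)|\ge\log\|T\|-A(t).\]

\emph{Growth.} Follow a solution $x$ through successive blocks. The increments of $\log|x|$ are bounded, and we have just bounded their conditional expectations from below. By the strong law for bounded martingale differences, for each $z\in G$ we have almost surely
\begin{equation}\label{eq:lln}
\liminf_{n\to\infty}\frac1n\log\|S_z(N,N+n)\|>\kappa.
\end{equation}
By Fubini's theorem, almost every $\omega$ satisfies \eqref{eq:lln} for $\mu$-almost every $z\in G$. In (b) and (c), the same bounds and the compactness of $\partial\D$ give $\kappa'>\kappa$ and $C$ such that
\begin{equation}\label{eq:mean}
\mathbb E\log\|S_z(N,N+n)\|\ge\kappa'n-C\qquad(z\in\partial\D,\ n\ge1).
\end{equation}

\emph{Passing to a periodic sequence.} Fix such an $\omega$, and put $t=1$ in (a) and (b). For $\vartheta\in[0,t]$, let $\gamma$ be the $n$-periodic sequence that agrees with $\omega$ on $[N,N+n-1)$ and has $\gamma_{N+n-1}=e^{i\vartheta}\omega_{N+n-1}$. Write $T(N,N+n-1)v=av+b\bar v$. The norm of this map is at most $2|b|+1$, and the trace of the period map of $\gamma$ is
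\[
\frac2{\sqrt{1-r^2}}\operatorname{Re}\big(wa-\overline{\gamma_{N+n-1}\,b}\big).
\]
Its modulus is at least $|b|/n$ outside a set of $\vartheta$ of measure $O(n^{-1/2})$, uniformly in $a$ and $b$. So whenever \eqref{eq:lln} holds, the measure of $\{\vartheta:L_\gamma(z)\le\kappa\}$ tends to zero. Integrating in $z$, we find for every large $n$ a value of $\vartheta$ with $\mu\{z\in G:L_\gamma(z)\le\kappa\}<\eta/2$. This proves (a), and the same estimate in (b) and (c). In (c), $\|\gamma-\beta\|_\infty\le3t$ whenever $n$ is a multiple of the period of $\beta$.

\emph{Richness in {\rm(b)} and {\rm(c)}.} Take a large $q'$ divisible by the block length of $\omega$ and, in (c), by the period of $\beta$. The functions
\[f_j(z)=\log\|S_z(N+jq',N+(j+1)q')\|,\]
computed for $\omega$, are identically distributed. By \eqref{eq:mean}, $\mathbb Ef_j(z)\ge\kappa q'+A(t')+1$ for all $z$. They are uniformly Lipschitz in $z$, and those with $j$ of a given parity are independent. So almost surely their averages converge to $\mathbb Ef_0$ uniformly in $z$. We may assume that our $\omega$ has this property. Changing the last entry of the sample alters only one $f_j$, by a bounded amount. Hence $\gamma$ is $t'$-rich at $N$ when $n$ is a large multiple of $q'$. \qed

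\end{document}
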